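\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Sp}{\mathbb{S}^{2}}

\begin{document}

\title{Mixed Needlets and Spin Besov Spaces:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geller and Marinucci showed that the Besov regularity of a section of a spin
line bundle over the sphere can be read off from its mixed needlet
coefficients. We give a short proof of their theorem, for the full range of
indices, which quotes no localization theorem and no result on pure spin
needlets. The mixed kernel is a differentiated Legendre sum, and the
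three-term recurrence shows that it is dominated by a nonnegative polynomial
of bounded integral. The cubature rule integrates this polynomial exactly,
and the theorem then follows from Schur's test. The argument extends to
every positive cubature rule, and it also gives the localization of all
derivatives of the kernel.

\begin{itemize}
\item Keywords and phrases: Spin Functions, Mixed Needlets, Besov Spaces,
Legendre Polynomials, Positive Cubature

\item AMS Classification: 42C40, 33C55, 41A17, 46E35
\end{itemize}
\end{abstract}

\section{Introduction and motivations}

Maps of the polarization of the Cosmic Microwave Background, and of the shear
produced by gravitational lensing, attach to each direction in the sky a
quantity which acquires a phase when the local frame is turned. Such
quantities are called spin functions, and their harmonic analysis goes back
to \cite{newman,goldb}. To study them locally one wants a wavelet system whose
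coefficients measure smoothness.

For scalar functions this role is played by the needlets of \cite{npw1,npw2}.
Pure spin needlets, whose coefficients are again spin quantities, were
constructed in \cite{gelmar} and related to Besov spaces in \cite{bkmp09}.
Geller and Marinucci \cite{mixed} then introduced \emph{mixed needlets}, whose
coefficients are ordinary complex numbers. Their main theorem
\cite[Theorem 15]{mixed} says that these coefficients characterize the spin
Besov spaces. It underlies the regression results of \cite{dgm}.

The proof in \cite{mixed} has four substantial inputs:
\begin{enumerate}
\item the localization theorem of \cite{gm1} for functions of the Laplacian
on a compact manifold, in a form uniform over families of cutoffs;
\item the localization of pure spin kernels \cite{gelmar,gm4};
\item the pure spin characterization of Besov spaces \cite{bkmp09};
\item the geometry of the nets formed by the cubature points.
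\end{enumerate}
One could replace the first by the localization theorem for Jacobi kernels
(\cite{bd,px}, \cite[Theorem 2.6.7]{dx}), as is done for tangent vector fields
in \cite{sdh}. That theorem rests in turn on integral representations, or on
summation by parts across Jacobi families together with sharp pointwise
bounds, and the substitution leaves the other three inputs in place.

Here we prove the theorem without any of the four. Apart from the definition
and completeness of the spin harmonics, we need only the addition formula,
the bound $|P_{l}|\leq 1$, and the two usual recurrences for Legendre
polynomials. There are three steps. First, the mixed kernel at frequency $N$
is an explicit multiple of a differentiated Legendre sum in $t=x\cdot y$.
Multiplication by $1+N^{2}(1-t)$ preserves the form of that sum, so the
trivial bound on it already gives localization. Second, the resulting
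majorant is comparable to a polynomial which the cubature rule integrates
exactly, so sums over the nodes need no separate estimate. Third, the
coefficients are compared directly with best approximations, and the pure spin
kernels never appear.

The individual devices have earlier sources. Mayeli \cite[Lemma 4.1]{mayeli}
used the recurrence to turn powers of $1-t$ into differences of the
coefficients of a Legendre series, in order to bound correlations. The method
is applied to Gegenbauer series in \cite{dmt}, and $L^{2}$ versions are
classical \cite{cw,bc}. Lemma \ref{leg} below is a variant of Mayeli's
argument. Testing a positive cubature rule on a peaked polynomial is a
familiar idea in the theory of Marcinkiewicz--Zygmund inequalities, see
\cite{dx}. The passage from kernel bounds to sequence norms follows the
pattern of \cite{fj,npw2,mixed}. Our contribution is the reduction of the spin
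theorem to these elementary steps, each of which is proved below.

Section 2 fixes the notation for spin functions. Section 3 defines mixed
needlets and estimates their kernel, and Section 4 proves the characterization
of Besov spaces. Section 5, which is not needed for the theorem, treats
derivatives of the kernel.

\section{Spin functions}

\subsection{Definitions}

Let $d$ be the geodesic distance on $\Sp$, $dx$ the surface measure and
$\mathbf{N}$ the north pole. For $R\in SO(3)$, the chart
$U_{R}=\Sp\setminus \{\pm R\mathbf{N}\}$ carries the rotated spherical
coordinates $(\vartheta _{R},\varphi _{R})$. Fix an integer $s$ and put
\[
n=|s|.
\]
A \emph{spin $s$ function} is a family $F=(F_{R})$ of complex functions on the
charts $U_{R}$ such that $F_{R_{2}}=e^{is\psi }F_{R_{1}}$ on overlaps, where
$\psi $ is the oriented angle from $\partial /\partial \varphi _{R_{1}}$ to
$\partial /\partial \varphi _{R_{2}}$. Spins add under multiplication. If $F$
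and $G$ have spin $s$, then $|F|$ and $F\overline{G}$ are scalar functions.
This defines the spaces $L_{s}^{p}$, with norms $\Vert \cdot \Vert _{p}$, and
the pairing $\langle F,G\rangle =\int F\overline{G}\,dx$.

The operators $\eth $ and $\overline{\eth }$ send smooth functions of spin $a$
to smooth functions of spin $a+1$ and $a-1$ respectively. In any chart,
\begin{equation}
\begin{aligned}
\eth F&=-(\sin \vartheta )^{a}\Big( \partial _{\vartheta }+\frac{i}{\sin
\vartheta }\partial _{\varphi }\Big) \big[(\sin \vartheta )^{-a}F\big],\\
\overline{\eth }F&=-(\sin \vartheta )^{-a}\Big( \partial _{\vartheta }-
\frac{i}{\sin \vartheta }\partial _{\varphi }\Big) \big[(\sin \vartheta )^{a}F\big].
\end{aligned}
\label{edth}
\end{equation}

Constants $c,C>0$ may depend on the fixed data, but never on $N,j,k$, on the
points of the sphere, or on $F$. We write $X\asymp Y$ if $cY\leq X\leq CY$.
Sums of $p$-th or $q$-th powers are read as suprema when the exponent is
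infinite.

\subsection{Spin Spherical Harmonics}

Let $Y_{lm}$ be the usual spherical harmonics. Put $\mathcal{D}=\eth $ if
$s\geq 0$ and $\mathcal{D}=-\overline{\eth }$ if $s<0$. For $l\geq n$ and
$|m|\leq l$, set
\begin{equation}
Y_{lm,s}=\Big\{ \frac{(l-n)!}{(l+n)!}\Big\} ^{1/2}\mathcal{D}^{n}Y_{lm},
\qquad e_{ls}=(l-n)(l+n+1).  \label{harm}
\end{equation}
The $Y_{lm,s}$ are orthonormal, and their span is uniformly dense in the
continuous spin $s$ functions. This is the Peter--Weyl theorem for $SO(3)$,
since they are normalized entries of the Wigner matrices \cite{goldb}.
Consequently, \emph{any $F\in L_{s}^{1}$ is determined by its coefficients}
$a_{lm}=\langle F,Y_{lm,s}\rangle $. We write $V_{L}$ for the span of the
$Y_{lm,s}$ with $l\leq L$; it is $\{0\}$ if $L<n$.

\subsection{Connection with Legendre polynomials}

We use the following textbook facts about the Legendre polynomials
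\cite{szego,dx}:
\begin{gather}
\sum_{m}Y_{lm}(x)\overline{Y_{lm}(y)}=\frac{2l+1}{4\pi }P_{l}(x\cdot y),
\qquad |P_{l}|\leq P_{l}(1)=1\ \text{ on }[-1,1],  \label{add} \\
(2l+1)\,tP_{l}=(l+1)P_{l+1}+lP_{l-1},\qquad
(2l+1)P_{l}=P_{l+1}^{\prime }-P_{l-1}^{\prime },  \label{rec}
\end{gather}
where $P_{-1}=0$. The second identity in (\ref{rec}) expresses $P_{l}^{\prime }$
as the sum of the terms $(2a+1)P_{a}$ with $a=l-1,l-3,\ldots $ Since
$\sum_{a<l}(2a+1)=l^{2}$, induction on $\nu $ gives
\begin{equation}
|P_{l}^{(\nu )}|\leq l^{2\nu }\quad \text{on }[-1,1].  \label{triv}
\end{equation}
If we differentiate the first identity $\nu $ times and eliminate
$P_{l}^{(\nu -1)}$ by means of the second, we obtain
\begin{equation}
(2l+1)\,tP_{l}^{(\nu )}=(l+1-\nu )P_{l+1}^{(\nu )}+(l+\nu )P_{l-1}^{(\nu )}.
\label{recnu}
\end{equation}

The only computation with spin that we need is the following.

\begin{lemma}
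\label{spin} Let $\omega (x,y)=\mathcal{D}_{x}(x\cdot y)$. Then
$|\omega (x,y)|=\sin d(x,y)$, and for every polynomial $h$,
\[
\mathcal{D}_{x}^{n}\big[h(x\cdot y)\big]=\omega (x,y)^{n}\,h^{(n)}(x\cdot y).
\]
\end{lemma}

\begin{proof}
Fix $y$ and take a chart with $R\mathbf{N}=y$, so that
$x\cdot y=\cos \vartheta $. By (\ref{edth}), both $\eth $ on spin $a$ and
$\overline{\eth }$ on spin $-a$ send $(\sin \vartheta )^{a}g(\cos \vartheta )$
to $(\sin \vartheta )^{a+1}g^{\prime }(\cos \vartheta )$. Hence in this chart
$\omega =\pm \sin \vartheta $, and the identity follows by induction. Both
sides are smooth spin $s$ functions of $x$ and the chart is dense, so they
agree everywhere.
\end{proof}

\section{Mixed needlets}

As in \cite[Section 5]{mixed}, the dilation parameter is $2$. Let $b$ be a
real $C^{\infty }$ function supported in $[1/2,2]$, with
$\sum_{j\in \mathbb{Z}}b^{2}(\xi /2^{j})=1$ for $\xi >0$.\footnote{%
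In \cite{mixed}, $b=\sqrt{f}$ for a smooth $f\geq 0$ supported in $[1/2,2]$,
nondecreasing up to $1$ and nonincreasing afterwards. Such a $b$ is smooth.
Indeed, the Landau--Kolmogorov inequality, applied on the half-line which ends
at $\xi $ and on which $f$ is monotone, gives
$|f^{(a)}(\xi )|\leq C_{a,\delta }f(\xi )^{1-\delta }$ for all
$0<\delta <1$. So every derivative of $\sqrt{f}$ tends to $0$ at the ends of
the interval $\{f>0\}$.}
In particular $b(1)^{2}=1$. For $N>0$ the \emph{mixed kernel} is
\[
\Lambda _{N}(x,y)=\sum_{l\geq n}b\Big( \frac{\sqrt{e_{ls}}}{N}\Big)
\sum_{m}Y_{lm,s}(x)\overline{Y_{lm}(y)}.
\]
It has spin $s$ in $x$ and is scalar in $y$.

Write $b_{jl}=b(\sqrt{e_{ls}}/2^{j})$. We have $e_{ns}=0$ and $e_{ls}\geq 2$
for $l>n$. Thus $b_{jl}=0$ if $l=n$ or $j<0$, and only the scales $j\geq 0$
occur. Since $(l-n)^{2}\leq e_{ls}\leq l(l+1)$,
\begin{equation}
\sum_{j\geq 0}b_{jl}^{2}=1\quad (l>n),\qquad \quad
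b_{jl}\neq 0\ \Longrightarrow \ 2^{j-2}<l<2^{j+1}+n.  \label{supp}
\end{equation}
Let $L_{j}$ be the largest $l\geq n$ with $e_{ls}\leq 4^{j+1}$. Then
$2^{j}\leq L_{j}\leq 2^{j+1}+n$, and $b_{jl}=0$ for $l>L_{j}$.

The construction starts from finitely many points $\xi _{jk}$ and weights
$\lambda _{jk}>0$ at each scale. Put
$\mu _{j}=\sum_{k}\lambda _{jk}\delta _{\xi _{jk}}$. The requirements are
\begin{gather}
\int h\,d\mu _{j}=\int h\,dx\quad \text{for all polynomials $h$ of degree at
most }2L_{j},  \label{cub} \\
\lambda _{jk}\asymp 4^{-j}.  \label{wts}
\end{gather}
Such rules exist \cite{npw1}. In \cite{mixed} the points are also taken to
form a net, which we shall not need. The \emph{mixed needlets}, and the
coefficients of $F\in L_{s}^{1}$, are
\[
\psi _{jk}=\sqrt{\lambda _{jk}}\,\Lambda _{2^{j}}(\cdot ,\xi _{jk}),\qquad
\beta _{jk}=\langle F,\psi _{jk}\rangle .
\]
They are denoted by $\psi _{jk,s\mathcal{M}}$ and $\beta _{jk,s\mathcal{M}}$
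in \cite{mixed}.

\subsection{Localization}

For $-1\leq t\leq 1$, put
\[
\Omega _{N}(t)=1+N^{2}(1-t),
\]
so that $\Omega _{N}(x\cdot y)\asymp (1+Nd(x,y))^{2}$. By a \emph{window} we
mean a family of smooth functions $w_{N}$ on $\mathbb{R}$, defined for all
large $N$, such that
\[
\operatorname{supp}w_{N}\subseteq \lbrack N/A,AN],\qquad
\Vert w_{N}^{(a)}\Vert _{\infty }\leq C_{a}N^{-a}\quad (a\geq 0),
\]
with $A\geq 1$ and $C_{a}$ independent of $N$.

\begin{lemma}
\label{leg} Let $(w_{N})$ be a window and
$\Phi _{N}=\sum_{l}(2l+1)w_{N}(l)P_{l}$. For all integers $\nu ,M\geq 0$ and
all large $N$,
\[
|\Phi _{N}^{(\nu )}(t)|\leq CN^{2+2\nu }\,\Omega _{N}(t)^{-M},\qquad
-1\leq t\leq 1.
\]
\end{lemma}

\begin{proof}
Fix $\nu $, drop the index from $w_{N}$, and write
$T[w]=\sum_{l}(2l+1)w(l)P_{l}^{(\nu )}$. By (\ref{triv}), every window satisfies
$|T[w]|\leq CN^{2+2\nu }$. It therefore suffices to show that
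$\Omega _{N}T[w]=T[\widetilde{w}]$ for another window $\widetilde{w}$, since
this step can then be repeated $M$ times.

Let $N\geq 2A$, so that $w$ vanishes on $(-\infty ,2]$. By (\ref{recnu}), the
coefficient of $P_{l}^{(\nu )}$ in $(1-t)T[w]$ is
\begin{multline*}
(2l+1)w(l)-(l-\nu )w(l-1)-(l+\nu +1)w(l+1) \\
=-(l+\tfrac{1}{2})\big[w(l+1)-2w(l)+w(l-1)\big]
-(\nu +\tfrac{1}{2})\big[w(l+1)-w(l-1)\big].
\end{multline*}
Thus $(1-t)T[w]=T[Dw]$, where
\[
Dw(u)=-\frac{1}{2}\int_{-1}^{1}(1-|v|)\,w^{\prime \prime }(u+v)\,dv
-\frac{2\nu +1}{4u+2}\int_{-1}^{1}w^{\prime }(u+v)\,dv.
\]
This function is supported in $[N/(2A),2AN]$. On that interval the $a$-th
derivative of $1/(4u+2)$ is $O(N^{-1-a})$, so the Leibniz rule gives
$\Vert (Dw)^{(a)}\Vert _{\infty }\leq C_{a}^{\prime }N^{-2-a}$. Hence
$\widetilde{w}=w+N^{2}Dw$ is a window, as required.
\end{proof}

\begin{lemma}
\label{loc} For every $M\geq 0$ and all $N\geq 1$,
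\[
|\Lambda _{N}(x,y)|\leq C_{M}N^{2}\,\Omega _{N}(x\cdot y)^{-M}.
\]
\end{lemma}

\begin{proof}
We use only that $b$ is smooth and supported in some interval $[1/A,A]$. For
bounded $N$, both $|\Lambda _{N}|$ and $\Omega _{N}$ are bounded, so we may
take $N$ large. Put $\varepsilon =1/N$ and
\[
w_{N}(Nv)=b\Big( \sqrt{(v-n\varepsilon )(v+(n+1)\varepsilon )}\Big)
\prod_{a=1-n}^{n}(v+a\varepsilon )^{-1/2}
\]
for $v>n\varepsilon $, with $w_{N}(Nv)=0$ otherwise. Let
$\varepsilon _{0}=1/(4A(n+1))$. If $\varepsilon \leq \varepsilon _{0}$, this
function of $v$ is supported inside $(1/(2A),2A)$. It is smooth in
$(v,\varepsilon )$ on the compact set $[1/(2A),2A]\times \lbrack 0,\varepsilon _{0}]$,
so its $v$-derivatives are uniformly bounded, and $(w_{N})$ is a window.

For integers $l\geq n$ we have
$w_{N}(l)=N^{n}\,b(\sqrt{e_{ls}}/N)\{(l-n)!/(l+n)!\}^{1/2}$. Therefore
(\ref{harm}), (\ref{add}) and Lemma \ref{spin} give
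\begin{equation}
\Lambda _{N}(x,y)=\frac{1}{4\pi }N^{-n}\,\omega (x,y)^{n}\,
\Phi _{N}^{(n)}(x\cdot y).  \label{closed}
\end{equation}
With $t=x\cdot y$, we have
$|\omega |^{2}=1-t^{2}\leq 2N^{-2}\Omega _{N}(t)$. Lemma \ref{leg} now bounds
$|\Lambda _{N}|$ by $CN^{2}\Omega _{N}^{n/2-M^{\prime }}$ for every
$M^{\prime }$.
\end{proof}

\subsection{A polynomial majorant}

\begin{lemma}
\label{schur} For all $j\geq 0$,
\[
\sup_{y}\int |\Lambda _{2^{j}}(x,y)|\,dx\leq C,\qquad
\sup_{x}\int |\Lambda _{2^{j}}(x,y)|\,d\mu _{j}(y)\leq C.
\]
\end{lemma}

\begin{proof}
Let $N=2^{j}$, $\rho =e^{-1/N}$ and $t=\cos \theta $. The function
\[
\Big| \sum_{a=0}^{N-1}\rho ^{a}e^{ia\theta }\Big| ^{2}
=\frac{|1-e^{-1}e^{iN\theta }|^{2}}{(1-\rho )^{2}+2\rho (1-t)}
\asymp \frac{N^{2}}{\Omega _{N}(t)}
\]
is a polynomial in $t$ of degree $N-1$. Squaring it and dividing by $N^{2}$,
we get a polynomial $J\asymp N^{2}\Omega _{N}^{-2}$ of degree
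$2N-2\leq 2L_{j}$. By Lemma \ref{loc},
$|\Lambda _{N}(x,y)|\leq CJ(x\cdot y)$. Both claims follow, because by
(\ref{cub})
\[
\int J(x\cdot y)\,d\mu _{j}(y)=\int J(x\cdot y)\,dy
\leq C\int_{0}^{2}\frac{N^{2}\,du}{(1+N^{2}u)^{2}}\leq C,
\]
and $J(x\cdot y)$ is symmetric in $x$ and $y$.
\end{proof}

\begin{lemma}
\label{norm} For $1\leq p\leq \infty $ we have
$\Vert \psi _{jk}\Vert _{p}\leq C2^{j(1-2/p)}$ for all $j\geq 0$, and
$\Vert \psi _{jk}\Vert _{p}\asymp 2^{j(1-2/p)}$ for all large $j$.
\end{lemma}

\begin{proof}
Let $N=2^{j}$ and $G=\Lambda _{N}(\cdot ,\xi _{jk})$. By Lemmas \ref{loc} and
\ref{schur},
\[
\Vert G\Vert _{p}\leq \Vert G\Vert _{1}^{1/p}\Vert G\Vert _{\infty }^{1-1/p}
\leq CN^{2-2/p}.
\]
Since $b(1)^{2}=1$, there is $\delta >0$ such that, for large $j$,
$b_{jl}^{2}\geq 1/2$ whenever $|l-N|\leq \delta N$. Orthonormality,
(\ref{add}) and H\"{o}lder's inequality with the conjugate exponent
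$p^{\prime }$ give
\[
cN^{2}\leq \sum_{l}\frac{2l+1}{4\pi }b_{jl}^{2}=\Vert G\Vert _{2}^{2}
\leq \Vert G\Vert _{p}\Vert G\Vert _{p^{\prime }}\leq CN^{2/p}\Vert G\Vert _{p}.
\]
It remains to multiply by $\sqrt{\lambda _{jk}}\asymp N^{-1}$.
\end{proof}

\section{Spin Besov Spaces and their Characterization}

Throughout this section $1\leq p\leq \infty $, $0<q\leq \infty $ and $r>0$.
Sequences are indexed by $j\geq 0$.

\begin{definition}
(\cite{bkmp09,mixed}) For $F\in L_{s}^{p}$, let
$\sigma _{j}=\inf \{\Vert F-G\Vert _{p}:G\in V_{2^{j}}\}$. The space
$B_{r;s}^{pq}$ consists of those $F$ for which
\[
\Vert F\Vert _{B_{r;s}^{pq}}=\Vert F\Vert _{p}
+\big\Vert (2^{jr}\sigma _{j})\big\Vert _{\ell ^{q}}<\infty .
\]
\end{definition}

Since $\sigma _{j}\leq \Vert F\Vert _{p}$, omitting finitely many $j$ gives an
equivalent quantity.

\begin{theorem}
\label{main} (Geller and Marinucci \cite[Theorem 15]{mixed}) For
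$F\in L_{s}^{p}$,
\begin{align*}
\Vert F\Vert _{B_{r;s}^{pq}}
&\asymp \Vert F\Vert _{p}+\Big[ \sum_{j}2^{jrq}\Big\{ \sum_{k}|\beta _{jk}|^{p}
\Vert \psi _{jk}\Vert _{p}^{p}\Big\} ^{q/p}\Big] ^{1/q} \\
&\asymp \Vert F\Vert _{p}+\Big[ \sum_{j}2^{jq(r+1-2/p)}\Big\{ \sum_{k}
|\beta _{jk}|^{p}\Big\} ^{q/p}\Big] ^{1/q}.
\end{align*}
In particular, $F\in B_{r;s}^{pq}$ if and only if either, and hence each, of
the expressions on the right is finite.
\end{theorem}

\begin{proof}
Define the analysis and synthesis operators
\begin{align*}
A_{j}F(y)&=\int F(x)\overline{\Lambda _{2^{j}}(x,y)}\,dx
=\sum_{l,m}b_{jl}\,a_{lm}Y_{lm}(y), \\
S_{j}g(x)&=\int \Lambda _{2^{j}}(x,y)g(y)\,d\mu _{j}(y).
\end{align*}
By Lemma \ref{schur} and Schur's test (that is, H\"{o}lder's inequality
followed by Fubini's theorem), the maps
\begin{equation}
A_{j}:L_{s}^{p}\rightarrow L^{p}(\mu _{j}),\qquad
S_{j}:L^{p}(\mu _{j})\rightarrow L_{s}^{p}  \label{bdd}
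\end{equation}
are bounded uniformly in $j$. By (\ref{cub}), the $Y_{lm}$ with $l\leq L_{j}$
are orthonormal in $L^{2}(\mu _{j})$, and so
\begin{equation}
S_{j}A_{j}F=\sum_{l,m}b_{jl}^{2}\,a_{lm}Y_{lm,s}.  \label{SA}
\end{equation}
All these sums are finite. Put
$\gamma _{j}=\Vert A_{j}F\Vert _{L^{p}(\mu _{j})}$. We claim that
\begin{equation}
\Vert F\Vert _{B_{r;s}^{pq}}\asymp \Vert F\Vert _{p}
+\big\Vert (2^{jr}\gamma _{j})\big\Vert _{\ell ^{q}}.  \label{key}
\end{equation}

By (\ref{bdd}), $\gamma _{j}\leq C\Vert F\Vert _{p}$ for every $j$. For
$j\geq 2$, (\ref{supp}) shows that $A_{j}$ annihilates $V_{2^{j-2}}$, whence
$\gamma _{j}\leq C\sigma _{j-2}$. Thus the right side of (\ref{key}) is at most
a constant times the left.

Conversely, suppose the right side is finite. Then $\gamma _{j}=O(2^{-jr})$,
so by (\ref{bdd}) the series
\[
\sum_{m}a_{nm}Y_{nm,s}+\sum_{j\geq 0}S_{j}A_{j}F
\]
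converges absolutely in $L_{s}^{p}$. By (\ref{SA}) and (\ref{supp}), its sum
has the same coefficients as $F$, and therefore equals $F$. Let $j\geq 1$ be
such that $2^{j-1}\geq n$. By (\ref{supp}), the initial term and the terms of
index at most $j-2$ lie in $V_{2^{j}}$. Estimating the remaining terms by
(\ref{bdd}), we find
\[
2^{jr}\sigma _{j}\leq C\sum_{a\geq -1}2^{-ar}\,\big( 2^{(j+a)r}\gamma _{j+a}\big) .
\]
Take the $\ell ^{q}$ norm in $j$, using the triangle inequality if $q\geq 1$
and the subadditivity of $u\mapsto u^{q}$ if $q<1$. As $r>0$, the series in
$a$ converges. The finitely many omitted $\sigma _{j}$ are at most
$\Vert F\Vert _{p}$, and (\ref{key}) follows.

Finally, $\beta _{jk}=\sqrt{\lambda _{jk}}\,A_{j}F(\xi _{jk})$, so by
(\ref{wts})
\begin{equation}
\gamma _{j}=\Big\{ \sum_{k}\big( \lambda _{jk}^{1/p-1/2}|\beta _{jk}|\big) ^{p}
\Big\} ^{1/p}\asymp 2^{j(1-2/p)}\Big\{ \sum_{k}|\beta _{jk}|^{p}\Big\} ^{1/p}.
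\label{gam}
\end{equation}
This gives the second expression in the theorem. By Lemma \ref{norm}, the
quantity $\{\sum_{k}|\beta _{jk}|^{p}\Vert \psi _{jk}\Vert _{p}^{p}\}^{1/p}$ is
comparable to $\gamma _{j}$ for all large $j$. For the other $j$ it is at most
$C\gamma _{j}\leq C\Vert F\Vert _{p}$. This gives the first expression.
\end{proof}

\begin{remark}
The proof of (\ref{key}) did not use (\ref{wts}). Hence (\ref{key}), with
$\gamma _{j}$ given by the equality in (\ref{gam}), holds for every positive
cubature rule of degree $2L_{j}$. This includes Gauss--Legendre product grids,
whose nodes accumulate near the poles.
\end{remark}

\section{Localization of derivatives}

The localization lemma of Geller and Marinucci \cite[Lemma 7]{mixed} also
covers derivatives of the kernel. It follows in full from (\ref{closed}); their
scale parameter is $1/N$.

\begin{proposition}
Let $b$ be any function in $C_{c}^{\infty }(0,\infty )$, let $\mathcal{F}$ be a
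compact subset of $U_{R}$, and let $X$ be a smooth differential operator of
order $\mu $ on $U_{R}\times \Sp$. For every $\tau \geq 0$ there is $C$ such
that, in the chart $U_{R}$,
\[
|X\Lambda _{N}(x,y)|\leq \frac{CN^{2+\mu }}{(1+Nd(x,y))^{\tau }}
\qquad (N>0,\ x\in \mathcal{F},\ y\in \Sp).
\]
\end{proposition}

\begin{proof}
The kernel vanishes for small $N$, and the bound is clear when $N$ stays in a
compact subset of $(0,\infty )$. So let $N$ be large. It suffices to treat a
product $X$ of $\mu $ smooth vector fields.

We claim that $X\Lambda _{N}$ is a finite sum of terms
\[
N^{-n}\,g(x,y)\,\Phi _{N}^{(n+a)}(x\cdot y),\qquad 0\leq a\leq \mu ,
\]
where $g$ is smooth, is independent of $N$, and vanishes on the diagonal to
order at least $\kappa =\max (0,n+2a-\mu )$. For $\mu =0$ this is
(\ref{closed}), since $\omega (x,x)=0$. Now apply one more vector field $Z$.
If it falls on $g$, the order of vanishing drops by at most one. If it falls
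on $\Phi _{N}^{(n+a)}$, it raises $a$ by one and multiplies $g$ by
$Z(x\cdot y)$. This factor vanishes on the diagonal, where $x\cdot y$ is
maximal. The claim follows by induction.

On $\mathcal{F}\times \Sp$ we have
$|g|\leq Cd(x,y)^{\kappa }\leq CN^{-\kappa }\Omega _{N}^{\kappa /2}$. By Lemma
\ref{leg}, each term is therefore at most
\[
CN^{2+n+2a-\kappa }\,\Omega _{N}^{\kappa /2-M}\leq
CN^{2+\mu }\,\Omega _{N}^{\kappa /2-M},
\]
and $M$ is arbitrary.
\end{proof}

\end{document}
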